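\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\fin}{\mathrm{fin}}
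\newcommand{\pl}{\mathrm{pl}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Limit multiplicities by amplification]{A short proof of the limit
multiplicity property for principal congruence subgroups of $\GL(n)$ and $\SL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finis, Lapid and M\"uller proved that the normalized discrete spectra of the
principal congruence subgroups of $\GL(n)$ and $\SL(n)$ over a number field tend
to the Plancherel measure. We give a short proof of their theorem, without
Arthur's trace formula and without estimates for intertwining operators or
$L$-functions. We write the trace on the discrete spectrum as an integral over
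the automorphic quotient and pass to the limit under the integral sign. The
continuous spectrum is shown to be negligible at each point by amplifying it with
Hecke operators at two auxiliary primes. Uniformity in the level comes from a
dimension count in the group algebra of the finite congruence quotient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Gamma$ be an arithmetic lattice in a semisimple Lie group $H$. If we count
the irreducible subrepresentations of $L^2(\Gamma\bs H)$ with multiplicity and
divide by the covolume of $\Gamma$, we obtain a measure on the unitary dual
$\Pi(H)$. A family of lattices has the \emph{limit multiplicity property} if
these measures approach the Plancherel measure $\mu_{\pl}$ of $H$.

For towers of uniform lattices this property goes back to DeGeorge--Wallach
\cite{DW} and Delorme \cite{Del}, and far more general uniform families are
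treated in \cite{ABB}. For non-uniform lattices there is also a continuous
spectrum, and one has to show that it takes no share of the limit. The early
results concern individual representations or packets \cite{RS,Sav}, the group
$\SL_2(\Z)$ \cite{Sar}, and, in part, groups of rational rank one \cite{DH1}.
The case of principal congruence subgroups of $\GL(n)$ and $\SL(n)$ was settled
by Finis, Lapid and M\"uller \cite{FLM}, and Finis and Lapid \cite{FL1} extended
their method to other congruence subgroups. These proofs estimate both sides of
Arthur's trace formula. On the spectral side they need bounds for
Rankin--Selberg $L$-functions, bounds for the degrees of local intertwining
operators, and an induction over Levi subgroups that rests on the invariant
Paley--Wiener theorem. In this paper we prove the main theorem of \cite{FLM}
without these steps.

We state the theorem adelically. Let $F$ be a number field with ring of integers
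$\oo$ and adele ring $\A$, and let $S$ be a finite set of places containing the
archimedean ones. Let $G$ be $\GL(n)$ or $\SL(n)$ over $F$, with
$n\ge2$.\footnote{For $n=1$ the quotient $X$ below is compact, and
\S\S\ref{sec:geom}.1--\ref{sec:geom}.2 replace all of \S\S\ref{sec:disc}--\ref{sec:cont}
up to the final proof.} The subgroups $G(\A)^1$ and $G(F_S)^1$ are defined by
$\abs{\det}=1$. Put $X=G(F)\bs G(\A)^1$, and let $R$ be the regular
representation on $L^2(X)=L^2_{\disc}(X)\oplus L^2_{\cont}(X)$. We choose Haar
measures on $G(\A)^1$, $G(F_S)^1$ and $G(\A^S)$ compatibly. To an open compact
subgroup $K\subset G(\A^S)$ we attach the measure
\[
\mu_K=\frac{\vol(K)}{\vol(X)}\sum_{\pi\in\Pi(G(F_S)^1)}
\dim\Hom_{G(F_S)^1}\bigl(\pi,L^2_{\disc}(X)^K\bigr)\,\delta_\pi .
\]
A subset of $\Pi(G(F_S)^1)$ is \emph{bounded} if it is relatively quasi-compact.
A bounded subset of the tempered dual is \emph{Jordan measurable} if its boundary
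in the tempered dual has Plancherel measure zero.

As in \cite{FLM}, principal congruence subgroups may be defined by any faithful
$F$-rational representation $\rho$ of $G$ and any $\oo$-lattice $\Lambda$ in its
space. For a non-zero ideal $\nn\subset\oo$ prime to $S$, let $K_\Lambda(\nn)$
consist of the $g\in G(\A^S)$ that preserve $\Lambda\otimes\oo_v$ for all
$v\notin S$ and act trivially on $\Lambda/\nn\Lambda$. For the standard
representation and the lattice $\oo^n$ we write $K(\nn)$. Throughout, $N$ is the
norm of $\nn$.

\begin{theorem}[{\cite[Theorem 1.3]{FLM}}]\label{thm:main}
Let $B\subset\Pi(G(F_S)^1)$ be a Jordan measurable set of tempered
representations, or a bounded set of non-tempered representations. Then
\[
\mu_{K_\Lambda(\nn)}(B)\longrightarrow\mu_{\pl}(B)\qquad\text{as }N\to\infty .
\]
In the second case the limit is zero.
\end{theorem}

Strong approximation translates this into the language of lattices.

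\begin{corollary}
The kernels of the maps $\SL(n,\oo)\to\SL(n,\oo/\nn)$ have the limit
multiplicity property in $\SL(n,F\otimes\R)$.
\end{corollary}

The proof runs as follows. Sauvageot's density principle reduces the theorem to
the convergence of traces (\S\ref{sec:density}). Given a test function $h$ on
$G(F_S)^1$, the relevant trace is $\int_X\norm{\xi^{\disc}_{x,K}}^2\,dx$, where
$\xi_{x,K}\in L^2(X)$ is a copy of $h$ placed at the point $x$. We prove three
statements, from which the theorem follows by dominated convergence.
\begin{enumerate}
\item For fixed $x$ and large $N$ we have $\norm{\xi_{x,K}}=\norm h_2$
(\S\ref{sec:geom}).
\item The functions $x\mapsto\norm{\xi^{\disc}_{x,K}}^2$ have a common integrable
majorant (\S\ref{sec:disc}).
\item For fixed $x$ we have $\norm{\xi^{\cont}_{x,K}}\to0$
(\S\S\ref{sec:amp}--\ref{sec:cont}).
\end{enumerate}

The third statement is the main one. A representation in the continuous spectrum
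is parabolically induced, and the central character of the inducing datum gives a
Hecke character $\omega$. We apply the relation $\prod_v\omega_v(u)=1$ to a
quotient $u=p_1/p_2$ of two primes that is close to $1$ at the places in $S$. It
says that a certain monomial in the Satake parameters at $p_1p_2$ is nearly the
inverse of $c=\prod_{v\mid\nn}\omega_v(u)$. For a given $c$ this event has small
Plancherel probability, and Hecke operators can detect it. The number $c$ is not
known in advance, but the possible values can be read off from the way
$G(\oo/\nn)$ acts. A dimension count (Lemma~\ref{lem:count}) shows that an
irreducible representation of this finite group allows very few values on
average.

The idea of using the relations between the local parameters of Eisenstein series
is due to Lindenstrauss and Venkatesh \cite{LV}, who annihilated Eisenstein
series in this way and proved Weyl's law; see also \cite{BLZZ}. The closest
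earlier work is that of Finis and Lapid \cite{FL2}, who amplify the non-cuspidal
spectrum instead of annihilating it, in order to bound the remainder in Weyl's
law. In both Weyl laws the level is fixed. What we add is the use of idempotents
of $G(\oo/\nn)$, which makes amplification work as the level grows. Statement (1)
is the basic observation of \cite{DW}, and Lemma~\ref{lem:trivial} is a variant
of the lattice point count in \cite[\S3]{FLM}. For (2) we use the classical
approximation of a function by its constant term \cite[I.2.10]{MW2}. Bounds for
the cuspidal spectrum that are uniform in the level were obtained earlier in
\cite{DH2}.

Besides the density principle, we quote Langlands' spectral decomposition, the
description of the discrete spectrum of $\GL(n)$ by M\oe glin and Waldspurger,
the Satake isomorphism with Macdonald's formula, the Dixmier--Malliavin theorem,
and reduction theory. None of these involves an estimate in the level, and no
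result of \cite{FLM} is used. That paper also contains a power saving for the
traces of test functions and a conditional theorem for other reductive groups. We
do not reprove these two complements: our saving in (3) is only logarithmic, and
our proof of (2) is specific to $\GL(n)$ and $\SL(n)$.

\section{The density principle}\label{sec:density}

For $\varphi\in C_c^\infty(G(F_S)^1)$ write $\hat\varphi(\pi)=\tr\pi(\varphi)$ and
$\varphi^*(g)=\overline{\varphi(g^{-1})}$. Then
$\mu_{\pl}(\hat\varphi)=\varphi(1)$ and
$\mu_K(\hat\varphi)=\vol(X)^{-1}\tr R_{\disc}(\varphi\otimes\one_K)$. The following
purely local result is also the starting point of \cite{FLM}.\footnote{See
\cite[Appendix A]{Shin} for corrections to \cite{Sau}. A gap in the original
proof, noticed in \cite{NV}, is filled in \cite{Tak}. For $\GL(n)$ we have
$G(F_S)=G(F_S)^1\times\R_{>0}$; one applies the principle for $G(F_S)$ to the
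product of $B$ with an interval and restricts the test functions to $G(F_S)^1$.}

\begin{theorem}[{Sauvageot \cite[Corollaire 6.2, Th\'eor\`eme 7.3]{Sau}}]
\label{thm:density}
Let $B$ be as in Theorem~\ref{thm:main} and let $\epsilon>0$. There are
$\varphi_1,\varphi_2\in C_c^\infty(G(F_S)^1)$ such that
$\abs{\one_B-\hat\varphi_1}\le\hat\varphi_2$ on $\Pi(G(F_S)^1)$ and
$\varphi_2(1)<\epsilon$.
\end{theorem}

\begin{corollary}\label{cor:reduction}
Theorem~\ref{thm:main} holds if, for every $h\in C_c^\infty(G(F_S)^1)$,
\begin{equation}\label{eq:goal}
\tr R_{\disc}\bigl((h*h^*)\otimes\one_{K_\Lambda(\nn)}\bigr)
\longrightarrow\vol(X)\norm h_2^2 .
\end{equation}
\end{corollary}

\begin{proof}
Every test function $\varphi$ is a finite sum of convolutions of two test
functions \cite{DM}. By polarization it is a linear combination of functions
$h*h^*$. So \eqref{eq:goal} gives $\mu_K(\hat\varphi)\to\varphi(1)$ for
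$K=K_\Lambda(\nn)$. By Theorem~\ref{thm:density},
\[
\abs{\mu_K(B)-\mu_{\pl}(B)}\le
\abs{\mu_K(\hat\varphi_1)-\varphi_1(1)}+\mu_K(\hat\varphi_2)+\varphi_2(1),
\]
and the limit of the right-hand side is less than $2\epsilon$.
\end{proof}

\section{The geometric limit property}\label{sec:geom}

\subsection{Notation}
Let $d=[F:\Q]$. Let $\K=\prod_v\K_v$ be the standard maximal compact subgroup of
$G(\A)$. We give $\K_v=G(\oo_v)$ volume one for $v\notin S$. Let $T$ be the
diagonal torus. For $1\le r<n$ let $P_r=M_rU_r$ be the block upper triangular
subgroup of type $(r,n-r)$, and put
\[
z_r(y)=\diag(y^{n-r}1_r,\;y^{-r}1_{n-r}).
\]
This co-character takes values in $\SL(n)$ and in the center of $M_r$. Real
numbers are embedded diagonally in $F_\infty=F\otimes\R$. Let $A^+$ be the set of
$a=\diag(a_1,\dots,a_n)$ with real entries $a_1\ge\dots\ge a_n>0$ and determinant
one. For real positive diagonal matrices put
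\[
\delta(a)=\prod_{i<j}(a_i/a_j)^d,\qquad \alpha(a)=\max_i a_i/a_{i+1}.
\]

From now on we fix $h\in C_c^\infty(G(F_S)^1)$. Choose a positive integer $m_0$,
divisible by all primes below $S$, such that $h$ is bi-invariant under the
principal congruence subgroup $K_0$ of level $m_0$ in
$\prod_{v\in S,\,v\nmid\infty}\K_v$. Implied constants may depend on $F$, $n$,
$S$, $h$, and on the point $x$ or compact set $\Omega$ under discussion. They
never depend on $\nn$.

\subsection{The trace as an integral}
For $f\in C_c(G(\A)^1)$ and $x\in G(\A)^1$ define $\Theta_xf\in C_c(X)$ by
$\Theta_xf(y)=\sum_{\gamma\in G(F)}f(x^{-1}\gamma y)$. The map $\Theta_x$ commutes
with right translations. Unfolding gives
\begin{equation}\label{eq:unfold}
(R(f)\phi)(x)=\langle\Theta_xf,\bar\phi\rangle,\qquad
\norm{\Theta_xf}^2=\sum_{\gamma\in G(F)}(f*f^*)(x^{-1}\gamma x).
\end{equation}
For an open compact subgroup $K\subset G(\A^S)$ put
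\[
f_K=\vol(K)^{-1/2}\,h\otimes\one_K,\qquad
\xi_{x,K}=\Theta_xf_K=\xi_{x,K}^{\disc}+\xi_{x,K}^{\cont}.
\]
Then $f_K*f_K^*=(h*h^*)\otimes\one_K$. We compute the Hilbert--Schmidt norm of
$R_{\disc}(f_K)$ in an orthonormal basis of $L^2_{\disc}(X)$. Since this space is
stable under complex conjugation, \eqref{eq:unfold} gives
\begin{equation}\label{eq:trace}
\tr R_{\disc}\bigl((h*h^*)\otimes\one_K\bigr)
=\int_X\norm{\xi_{x,K}^{\disc}}^2\,dx .
\end{equation}

\begin{lemma}[Geometric limit property]\label{lem:geom}
For fixed $x$ we have $\norm{\xi_{x,K_\Lambda(\nn)}}=\norm h_2$ for all but
finitely many $\nn$.
\end{lemma}

\begin{proof}
Only finitely many $\gamma\in G(F)$ satisfy
$x^{-1}\gamma x\in\supp(h*h^*)\times K_\Lambda(\oo)$. If $\gamma$ contributes to
\eqref{eq:unfold} at level $\nn$, then the entries of $\rho(\gamma)-1$ lie in
$m^{-1}\nn$ for an integer $m$ independent of $\nn$. For $\gamma\ne1$ this allows
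only finitely many $\nn$. The term $\gamma=1$ is $\norm h_2^2$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $\Omega\subset G(\A)^1$ be compact. For $a\in A^+$ and $g\in\Omega$ we have
\[
\norm{\xi_{ag,K(\nn)}}^2\ll1+\delta(a)/N .
\]
\end{lemma}

\begin{proof}
We count the $\gamma$ that contribute to \eqref{eq:unfold}. The $(i,j)$ entry of
$\gamma-1$ lies in $m^{-1}\nn$, where $m$ depends only on $h$ and $\Omega$, and
all its conjugates are $O(a_i/a_j)$. A non-zero element of $m^{-1}\nn$ has norm at
least $m^{-d}N$, so distinct points of this lattice in $F_\infty$ are at distance
$\gg N^{1/d}$. Hence the entry has $O(1+(a_i/a_j)^d/N)$ possible values, which is
$O(1)$ for $i\ge j$. The product of these bounds is $O(1+\delta(a)/N)$.
\end{proof}

\section{Bounds on the discrete spectrum}\label{sec:disc}

The bound of Lemma~\ref{lem:trivial} just fails to be integrable over $X$. On the
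discrete spectrum it can be improved.

\begin{proposition}\label{prop:disc}
Let $\Omega\subset G(\A)^1$ be compact. For $a\in A^+$ and $g\in\Omega$ we have
\[
\norm{\xi^{\disc}_{ag,K(\nn)}}^2\ll1+\delta(a)\alpha(a)^{-1/2}.
\]
\end{proposition}

\begin{corollary}\label{cor:majorant}
The function $x\mapsto\sup_{\nn}\norm{\xi^{\disc}_{x,K(\nn)}}^2$ is integrable on
$X$.
\end{corollary}

\begin{proof}
By reduction theory \cite[I.2.1]{MW2}, $X$ is covered by a Siegel set. In Iwasawa
coordinates this shows that, for a suitable compact $\Omega$ and any measurable
$\Phi\ge0$ on $X$,
\[
\int_X\Phi(x)\,dx\ll\int_{A^+}\sup_{g\in\Omega}\Phi(ag)\,\delta(a)^{-1}\,da .
\]
Both $\delta^{-1}$ and $\alpha^{-1/2}$ are integrable on $A^+$.
\end{proof}

\subsection{Exponents}
Write $\phi_Q$ for the constant term of $\phi$ along a standard parabolic subgroup
$Q$, and $\phi_r=\phi_{P_r}$. Let $\delta_Q$ be the modulus character of $Q$. We
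need the following part of the classification in \cite{MW1} (see also
\cite{Jac}).

\begin{theorem}[M\oe glin--Waldspurger]\label{thm:MW}
For $G=\GL(n)$, the square-integrable automorphic forms on $X$ are spanned by
forms $\phi$ of the following kind. There is a divisor $m$ of $n$ such that, among
the standard parabolic subgroups, $\phi$ has a non-zero cuspidal component only
along the subgroup $Q$ of type $(m,\dots,m)$. Moreover,
$\phi_Q(ag)=\delta_Q(a)^{\frac12-\frac1{2m}}\phi_Q(g)$ for all real positive $a$ of
determinant one in the center of the Levi subgroup of $Q$.
\end{theorem}

Let $\mathcal E_r$ be the finite-dimensional space of functions of $y>0$ spanned
by the powers $\delta(z_r(y))^{\frac12-\frac1{2m}}$, $m\mid n$.

\begin{lemma}\label{lem:exponents}
Let $G$ be $\GL(n)$ or $\SL(n)$, and let $\phi$ be a square-integrable automorphic
form on $X$. For every $g\in G(\A)^1$, the function $y\mapsto\phi_r(z_r(y)g)$
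belongs to $\mathcal E_r$.
\end{lemma}

\begin{proof}
For $\GL(n)$ we may take $\phi$ as in Theorem~\ref{thm:MW}. For fixed $y$, all
cuspidal components of
$g\mapsto\phi_r(z_r(y)g)-\delta(z_r(y))^{\frac12-\frac1{2m}}\phi_r(g)$ vanish. So
this function is zero \cite[I.3.7]{MW2}.

For $\SL(n)$ we extend $\phi$ to $\GL(n)$. Take an open compact subgroup
$K'\subset\GL(n,\A_{\fin})$ whose intersection with $\SL(n,\A_{\fin})$ fixes
$\phi$, and a neighborhood $\mathcal W$ of $1$ in the center of
$\GL(n,F_\infty)^1$. If both are small, then $\det$ is injective on $\mathcal W$
and $\det(\mathcal WK')$ injects into $F^\times\bs\A^\times$. Choose
$\beta\in C_c^\infty(\mathcal W)$ with $\beta(1)=1$. We obtain a well-defined
function by setting
\[
\Phi(\gamma gwk)=\phi(g)\beta(w),\qquad
\gamma\in\GL(n,F),\ g\in\SL(n,\A),\ w\in\mathcal W,\ k\in K',
\]
and $\Phi=0$ elsewhere. It extends $\phi$, and it is smooth and square-integrable
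on $\GL(n,F)\bs\GL(n,\A)^1$. It is finite under the maximal compact subgroup of
$\SL(n,F_\infty)$ and under the center of the enveloping algebra of that group.
Expand $\Phi$ in a Fourier series under the compact group
$F^\times\bs\A^1$ of scalar matrices. The series converges locally uniformly, and
its terms are square-integrable automorphic forms on $\GL(n)$. Hence the assertion
holds for $\Phi$. As $U_r$ and $z_r(y)$ lie in $\SL(n)$, it holds for $\phi$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:disc}}
Let $\phi$ be a square-integrable automorphic form of norm one, and put
$\psi=R(f_{K(\nn)})\phi$. Such forms are dense in the unit sphere of
$L^2_{\disc}(X)$. By \eqref{eq:unfold} it is therefore enough to prove the stated
bound for $\abs{\psi(ag)}^2$, uniformly in $\phi$. For any fixed compact set
$\Omega'$, Lemma~\ref{lem:trivial} gives
\begin{equation}\label{eq:psi}
\abs{\psi(bg')}^2\ll1+\delta(b)/N,\qquad b\in A^+,\ g'\in\Omega'.
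\end{equation}
The first derivatives of $\psi$ obey the same bound, since differentiating $\psi$
amounts to differentiating $h$.

Put $\alpha=\alpha(a)$. If $\alpha\le N$, then \eqref{eq:psi} suffices. Suppose
that $\alpha>N$, and choose $r$ with $a_r/a_{r+1}=\alpha$. We bound $\psi-\psi_r$
and $\psi_r$ separately.

The function $u\mapsto\psi(uag)$ on $U_r(F)\bs U_r(\A)$ is invariant under
$U_r(mN\hat\oo)$ for an integer $m$ depending only on $h$ and $\Omega$. So
$\psi_r(ag)$ is an average of values $\psi((1+Y)ag)$ with $1+Y\in U_r(F_\infty)$
and $\norm Y\ll N$. We have $(1+Y)a=a(1+a^{-1}Ya)$ and
$\norm{a^{-1}Ya}\ll N/\alpha<1$. The mean value theorem and \eqref{eq:psi} for the
derivatives give
\[
\abs{\psi(ag)-\psi_r(ag)}^2\ll(N/\alpha)^2\bigl(1+\delta(a)/N\bigr)
\le1+\delta(a)/\alpha .
\]

Next write $a=z_r(y)b$ with $y=\alpha^{1/n}$, so that $b\in A^+$. Since $\psi$ is
an integral of right translates of $\phi$, Lemma~\ref{lem:exponents} shows that
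$E(s)=\psi_r(z_r(s)bg)$ belongs to $\mathcal E_r$. For $1\le s\le2$, the number
$E(s)$ is an average of values $\psi(uz_r(s)bg)$, with $u$ in a fixed compact
subset of $U_r(\A)$. The elements $b^{-1}ub$ stay in a compact set, so
$\abs{E(s)}^2\ll\delta(b)$ by \eqref{eq:psi}. All norms on $\mathcal E_r$ are
equivalent, and thus the coefficients of $E$ are $O(\delta(b)^{1/2})$. Since
$\delta(z_r(y))=\alpha^{dr(n-r)}\ge\alpha^{n/2}$, we conclude that
\[
\abs{\psi_r(ag)}^2=\abs{E(y)}^2\ll\delta(b)\,\delta(z_r(y))^{1-1/n}
\le\delta(a)\alpha^{-1/2}.
\]
This proves the proposition. \qed

\section{Idempotents and Hecke operators}\label{sec:amp}

In this section we construct the operators that will amplify the continuous
spectrum. Assume that $N$ is large, and put $k=\lfloor\sqrt{\log N}\rfloor$.

\subsection{Auxiliary primes}
The interval $[k^4,2k^4]$ contains $\gg k^4/\log k$ primes, and only $O(k^2)$
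primes divide $N$. By the pigeonhole principle, it contains distinct primes
$p_1,p_2\nmid N$ with $p_1\equiv p_2\pmod{m_0}$ and $\abs{p_1-p_2}\ll\log k$. Put
$u=p_1/p_2$. For large $N$ we have
\begin{equation}\label{eq:u}
\abs{\log u}\le k^{-3},\qquad u\in1+m_0\oo_v\quad\text{for all finite }v\in S.
\end{equation}
Let $V$ be the set of places of $F$ above $p_1$ or $p_2$. It has at most $2d$
elements, none of which lies in $S$ or divides $\nn$.

Partition the unit circle into $k^2$ arcs $I$ of equal length, and choose a point
$c_I$ in each. Fix $r$ with $1\le r<n$ and put $z=z_r(u)\in T(F)$. The objects
defined below depend on $r$, which we omit from the notation.

\subsection{Idempotents}
Let $\sG=G(\oo/\nn)=K(\oo)/K(\nn)$, and let $\sP=\sM\sU$ be the group of
$\oo/\nn$-points of $P_r=M_rU_r$. The element $z$ reduces to a central element of
$\sM$. Let $\mathcal R_I$ be the set of irreducible representations of $\sG$ that
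occur in $\Ind_{\sP}^{\sG}\lambda$ for some irreducible representation $\lambda$
of $\sM$ in which $z$ acts by a scalar in $I$. These sets may overlap. Let
\[
e_I(g)=\abs{\sG}^{-1}\sum_{\theta\in\mathcal R_I}\dim\theta\cdot\tr\theta(g^{-1})
\]
be the corresponding self-adjoint central idempotent of the group algebra. It acts
on a representation $\pi$ of $\sG$ by $\pi(e_I)=\sum_ge_I(g)\pi(g)$. By Schur
orthogonality,
\begin{equation}\label{eq:e}
\abs{e_I(g)}\le e_I(1),\qquad\sum_{g\in\sG}\abs{e_I(g)}^2=e_I(1)\le1 .
\end{equation}

\begin{lemma}\label{lem:count}
We have $\sum_Ie_I(1)\le[\sG:\sP]/\abs{\sU}\ll(\log\log N)^{dn}$.
\end{lemma}

\begin{proof}
The distinct irreducible constituents $\theta$ of $\Ind_{\sP}^{\sG}\lambda$ satisfy
$\sum(\dim\theta)^2\le([\sG:\sP]\dim\lambda)^2$. Each $\lambda$ belongs to exactly
one arc. Hence
\[
\sum_Ie_I(1)\le\frac{[\sG:\sP]^2}{\abs{\sG}}\sum_\lambda(\dim\lambda)^2
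=\frac{[\sG:\sP]^2\abs{\sM}}{\abs{\sG}}=\frac{[\sG:\sP]}{\abs{\sU}} .
\]
Let $q_v$ be the size of the residue field at $v$. Counting the points of the
Grassmannian, we find that the last quotient is
\[
\prod_{v\mid\nn}\prod_{i=1}^r\frac{1-q_v^{-(n-r+i)}}{1-q_v^{-i}}
\le\prod_{p\mid N}(1-1/p)^{-dn}\ll(\log\log N)^{dn},
\]
by Landau's lower bound for Euler's function.
\end{proof}

\subsection{Hecke operators}
Let $\tau$ be a compactly supported bi-$\K_V$-invariant function on $G(F_V)$, and
let $\chi$ be an unramified character of $T(F_V)$, not necessarily unitary. Write
$\hat\tau(\chi)$ for the eigenvalue of $\tau$ on the spherical vector of the
principal series induced from $\chi$. The Weyl group $W=(S_n)^V$ has order at most
$n!^{2d}$. We recall three standard facts \cite{Gross,Mac}.
\begin{itemize}
\item[(S1)] The functions $\hat\tau$ are exactly the $W$-invariant finite linear
combinations of the functions $\chi\mapsto\chi(t)$, $t\in T(F_V)$.
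\item[(S2)] Let $L$ be a positive integer. Suppose that every $t$ occurring in
$\hat\tau$ has determinant one and that $Lt^{\pm1}$ is integral. Then every
$g\in\supp\tau$ has unit determinant, and $Lg^{\pm1}$ is integral. This is the
triangularity of the Satake transform for the dominance order.
\item[(S3)] We have $\norm\tau_2^2\ll\int\abs{\hat\tau(\chi)}^2\,d\chi$, where
$d\chi$ is the Haar probability measure on the unitary unramified characters, and
the constant depends only on $n$ and $d$. Indeed, Macdonald's Plancherel density
at $v$ is at most $\prod_{i\ne j}\abs{1-t_i/t_j}\,\abs{1-q_v^{-1}t_i/t_j}^{-1}
\le4^{n(n-1)}$, where the $t_i$ are the Satake parameters.
\end{itemize}

Put $D(y)=k^{-1}(y+y^2+\dots+y^k)$. Using (S1), define $\tau_{I,j}$ for
$1\le j\le\abs W$ by requiring that $\hat\tau_{I,j}(\chi)$ be the $j$-th elementary
symmetric function of the numbers
\[
D\bigl(c_I\,\chi(wz)\bigr),\qquad w\in W .
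\]

\begin{lemma}\label{lem:hecke}
The functions $\tau_{I,j}$ have the following properties.
\begin{enumerate}
\item If $\abs{\chi(z)}=1$ and $\abs{c_I\chi(z)-1}\le1/(2k)$, then
$\sum_j\abs{\hat\tau_{I,j}(\chi)}^2\gg1$.
\item $\norm{\tau_{I,j}}_2^2\ll1/k$.
\item Every $g\in\supp\tau_{I,j}$ has unit determinant, and
$(p_1p_2)^{n\abs Wk}g^{\pm1}$ is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the number $y=D(c_I\chi(z))$ satisfies $\abs{y-1}\le\frac12$, so
$\abs y\ge\frac12$. It is a root of
$y^{\abs W}+\sum_j(-1)^j\hat\tau_{I,j}(\chi)y^{\abs W-j}$. Dividing by
$y^{\abs W}$ gives $1\le\sum_j2^j\abs{\hat\tau_{I,j}(\chi)}$.

For unitary $\chi$ we have $\abs{D(c_I\chi(wz))}\le1$ for all $w$, and therefore
$\abs{\hat\tau_{I,j}(\chi)}^2\ll\sum_w\abs{D(c_I\chi(wz))}^2$. The character
$\chi\mapsto\chi(wz)$ has infinite order, so each summand has integral $1/k$. Now
(2) follows from (S3).

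Finally, each $t$ occurring in $\hat\tau_{I,j}$ is a product of at most $\abs Wk$
elements $wz$. So (3) follows from (S2).
\end{proof}

\section{The spectral limit property}\label{sec:cont}

Fix $x\in G(\A)^1$. Put $K=K(\nn)$ and $\xi=\xi_{x,K}$, and keep the notation of
\S\ref{sec:amp}.

\begin{proposition}[Spectral limit property]\label{prop:cont}
For large $N$ we have
\[
\norm{\xi^{\cont}}^2\ll\frac{(\log\log N)^{dn}}{\sqrt{\log N}} .
\]
\end{proposition}

We use Langlands' spectral decomposition in the following weak form
(\cite{Lan}, \cite[VI.2.1]{MW2}). The representation $L^2_{\cont}(X)$ embeds
isometrically in a countable sum of direct integrals of unitarily induced
representations
\begin{equation}\label{eq:induced}
\pi=\Ind_{Q(\A)}^{G(\A)}\sigma .
\end{equation}
Here $Q$ is a proper standard parabolic subgroup, and $\sigma$ is an irreducible
unitary automorphic representation of its Levi subgroup. The norm of $\pi$ is that
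of $L^2(\K;\sigma)$. Below, $Y$ runs over a fixed real basis of the Lie algebra of
$\SL(n,F_\infty)$.

\subsection{The spectral estimate}

\begin{lemma}\label{lem:spectral}
Let $\pi$ be as in \eqref{eq:induced}, with $Q\subset P_r$. Every smooth vector
$\eta$ of $\pi$ that is fixed by $K_0K$ satisfies
\[
\norm\eta^2\ll k^{-2}\sum_Y\norm{\pi(Y)\eta}^2
+\sum_{I,j}\norm{\pi(\tau_{I,j})\pi(e_I)\eta}^2 ,
\]
with a constant independent of $\pi$ and $\eta$.
\end{lemma}

\begin{proof}
Assume that $\eta\ne0$. The elements $z_r(y)$, $y\in\A^\times$, act in $\sigma$ by
a unitary character $\omega$ of $F^\times\bs\A^\times$. Thus
\begin{equation}\label{eq:central}
\eta(z_r(y)g)=\omega(y)\abs y^{nr(n-r)/2}\eta(g).
\end{equation}
Define $\nu\in\R$ by $\omega(y)=y^{i\nu}$ for real $y>0$. Put $H=z_r'(1)$ and
differentiate \eqref{eq:central} at $y=1$. For $g\in\K$ we get
\[
\bigl(\pi(\Ad(g^{-1})H)\eta\bigr)(g)=\bigl(i\nu+\tfrac12dnr(n-r)\bigr)\eta(g).
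\]
As $\Ad(g^{-1})H$ stays bounded, it follows that
$\nu^2\norm\eta^2\ll\sum_Y\norm{\pi(Y)\eta}^2$. This proves the lemma when
$\abs\nu>k$. Suppose now that $\abs\nu\le k$. We examine the factors of
$\prod_v\omega_v(u)=1$.

The group $K_0K$ is normal in $\K$, so \eqref{eq:central} shows that $\omega(y)=1$
whenever $z_r(y)\in K_0K$. By \eqref{eq:u}, we therefore have $\omega_v(u)=1$ at
every finite place $v\notin V$ that does not divide $\nn$. The archimedean places
contribute $u^{i\nu}$, and $\abs{u^{i\nu}-1}\le k^{-2}$.

Put $c=\prod_{v\mid\nn}\omega_v(u)$, and let $I$ be the arc containing $c$. Use
induction in stages and the Iwasawa decomposition. They show that the $\sG$-module
$\pi^K$ is induced from a representation of $\sP$ which is trivial on $\sU$ and in
which $z$ acts by $c$. Hence $\pi(e_I)\eta=\eta$.

At the places in $V$ the representation $\sigma$ is unramified. It is there the
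spherical constituent of the principal series attached to an unramified character
$\chi$ of $T(F_V)$. By induction in stages, $\pi(\tau)\eta=\hat\tau(\chi)\eta$ for
all $\tau$. Comparing central characters gives
$\chi(z)=\prod_{v\in V}\omega_v(u)$.

Altogether $u^{i\nu}c\,\chi(z)=1$. So $\abs{\chi(z)}=1$, and
\[
\abs{c_I\chi(z)-1}\le(2\pi+1)k^{-2}\le1/(2k)
\]
for large $N$. Lemma~\ref{lem:hecke}(1) now gives
$\sum_j\norm{\pi(\tau_{I,j})\pi(e_I)\eta}^2\gg\norm\eta^2$.
\end{proof}

\subsection{The geometric estimate}

\begin{lemma}\label{lem:amplified}
For $\tau=\tau_{I,j}$ and $e=e_I$ we have
\[
\norm{R(\tau)R(e)\xi}^2\ll k^{-1}\bigl(e(1)+N^{-1/(3d)}\bigr).
\]
\end{lemma}

\begin{proof}
Regard $e$ as a function on $\prod_{v\notin S\cup V}\K_v$, and write
$\check\varphi(g)=\varphi(g^{-1})$. Then $R(\tau)R(e)\xi=\Theta_xf$ with
$f=\vol(K)^{-1/2}h\otimes\check\tau\otimes\check e$. Since $e$ is a self-adjoint
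idempotent,
\[
f*f^*=(h*h^*)\otimes(\check\tau*\check\tau^*)\otimes\check e .
\]
Let $\mathcal G$ be the set of $\gamma\in G(F)$ with
$x^{-1}\gamma x\in\supp(f*f^*)$. By \eqref{eq:unfold} and the Cauchy--Schwarz
inequality,
\[
\norm{R(\tau)R(e)\xi}^2\le\norm h_2^2\,\norm\tau_2^2
\sum_{\gamma\in\mathcal G}\abs{e(x^{-1}\gamma x)} .
\]
By Lemma~\ref{lem:hecke}(2), it remains to show that the sum is
$O(e(1)+N^{-1/(3d)})$.

A scalar matrix $\gamma\in\mathcal G$ has unit determinant at $V$, so it lies in
the fixed compact set $\supp(h*h^*)\times K(\oo)$. There are $O(1)$ such $\gamma$.
By \eqref{eq:e} they contribute $O(e(1))$.

By Lemma~\ref{lem:hecke}(3), there is a positive integer $L$ with
$\log L\ll k\log k$ such that $Lx_{\fin}^{\pm1}$ and all $L\gamma$,
$\gamma\in\mathcal G$, are integral. Note that $L=N^{o(1)}$. The entries of the
elements of $\mathcal G$ are $O(1)$ at the archimedean places. Hence
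$\abs{\mathcal G}\ll L^{dn^2}=N^{o(1)}$.

Let $\gamma\in\mathcal G$ be non-scalar, and let $g$ be the image of
$x^{-1}\gamma x$ in $\sG$. Choose an off-diagonal matrix unit $E$ with
$E\gamma\ne\gamma E$. For $y\in\Z$, the matrix $x^{-1}(1+L^2yE)x$ is integral at
all finite places and has determinant one. Reducing it modulo $\nn$ defines a
homomorphism $\Z\to\sG$. Suppose that the image of some $y>0$ commutes with $g$.
Then the non-zero matrix $L^4y(E\gamma-\gamma E)$ has entries in $\nn$, and their
conjugates are $O(L^4y)$. Taking the norm of a non-zero entry gives
$y\gg N^{1/d}L^{-4}$. So the conjugacy class of $g$ has $\gg N^{1/d}L^{-4}$
elements. As $e$ is a class function, \eqref{eq:e} yields
$\abs{e(g)}\ll L^2N^{-1/(2d)}$. Thus the non-scalar $\gamma$ contribute at most
$N^{-1/(2d)+o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
The vector $\xi^{\cont}$ is smooth and fixed by $K_0K$, and so are almost all of
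its components in the direct integral. Apply Lemma~\ref{lem:spectral} to these
components and integrate. All the operators involved commute with the projection
onto $L^2_{\cont}(X)$, so on the right-hand side we may then replace $\xi^{\cont}$
by $\xi$. This gives
\[
\norm{\xi^{\cont}}^2\ll k^{-2}\sum_Y\norm{R(Y)\xi}^2
+\sum_{r=1}^{n-1}\sum_{I,j}\norm{R(\tau_{I,j})R(e_I)\xi}^2 .
\]
The first sum is $O(1)$, by Lemma~\ref{lem:trivial} applied to the derivatives of
$h$. There are $k^2$ arcs and $O(1)$ values of $j$. By Lemmas~\ref{lem:amplified}
and~\ref{lem:count}, the second sum is
\[
\ll k^{-1}\bigl((\log\log N)^{dn}+k^2N^{-1/(3d)}\bigr).
\]
The proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first pass from $K(\nn)$ to $K_\Lambda(\nn)$. Since $\rho$ is a closed
immersion, the entries of $\rho(g)-1$ and those of $g-1$ generate the same ideal
of $F[G]$. Regular functions have bounded denominators on the compact groups
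$K(\oo)$ and $K_\Lambda(\oo)$. So there is an ideal $\cc$ prime to $S$ such that
\[
K_\Lambda(\cc^2\nn)\subset K(\cc\nn)\subset K_\Lambda(\nn)\qquad\text{for all }\nn .
\]
In particular, the index $\iota=[K_\Lambda(\nn):K(\cc\nn)]$ is bounded
independently of $\nn$. The vector $\xi_{x,K_\Lambda(\nn)}$ is $\iota^{1/2}$ times
the average of $\xi_{x,K(\cc\nn)}$ over $K_\Lambda(\nn)$. Averaging preserves the
discrete and the continuous spectrum and does not increase norms. Therefore
Corollary~\ref{cor:majorant} holds with $K_\Lambda(\nn)$ in place of $K(\nn)$, and
Proposition~\ref{prop:cont} gives $\norm{\xi^{\cont}_{x,K_\Lambda(\nn)}}\to0$.

Together with Lemma~\ref{lem:geom}, this shows that for every $x\in X$
\[
\norm{\xi^{\disc}_{x,K_\Lambda(\nn)}}^2
=\norm{\xi_{x,K_\Lambda(\nn)}}^2-\norm{\xi^{\cont}_{x,K_\Lambda(\nn)}}^2
\longrightarrow\norm h_2^2 .
\]
By Corollary~\ref{cor:majorant} we may apply the dominated convergence theorem in
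\eqref{eq:trace}. We obtain \eqref{eq:goal}, and the theorem follows from
Corollary~\ref{cor:reduction}. \qed

\end{document}
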